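\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\vol}{\operatorname{vol}}

\title[Universal optimality beyond complete monotonicity]
{Universal optimality of the $E_8$ and Leech lattices beyond complete
monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

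\begin{document}

\begin{abstract}
Cohn, Kumar, Miller, Radchenko, and Viazovska showed that the $E_8$ and Leech
lattices minimize energy for all completely monotonic functions of $r^2$,
where $r$ is distance. We prove that finitely many derivative inequalities
suffice once $r^2$ is replaced by $r^\beta$ with $\beta<2$. For some finite
$k$, these lattices are ground states, among all configurations and at every
density, for each potential $g(r^\beta)$ with $(-1)^jg^{(j)}\ge0$ for $0\le
j\le k$. This class includes potentials of finite range. The least $k$ that
works is asymptotic to $\log(1/(2-\beta))/(1-\log2)$ as $\beta\to2$, and no
finite $k$ works for $\beta\ge2$.

We also prove that the lattices remain ground states under all small
perturbations of the potential in a weighted $C^2$ norm, and that the excess
energy of any configuration bounds its mean square local distance from the
lattice. These results cover potentials for which no Schwartz function gives
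a sharp linear programming bound. The proof combines Fourier interpolation
with a geometric rigidity estimate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How much must we know about an interaction in order to determine its ground
state? On the line, very little: Ventevogel \cite{Ven} showed that equal
spacing is optimal for repulsive convex potentials. In dimensions $8$ and
$24$, the universal optimality theorem of Cohn, Kumar, Miller, Radchenko, and
Viazovska \cite{CKMRV22} determines the ground state for a large class of
potentials, but that class is cut out by infinitely many inequalities. Its
members are real analytic, so none but zero has finite range, and an
arbitrarily small perturbation can take us outside it. In this paper we show
that a finite number of inequalities is enough, we determine that number
asymptotically, and we prove that optimality survives perturbation.

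\subsection{Energy and universal optimality}

Throughout, $d$ is $8$ or $24$, and $\Lambda$ is the $E_8$ or Leech lattice,
respectively, with covolume $1$. A \emph{copy} of $\Lambda$ is its image
under an isometry of $\R^d$, and $B(z,r)$ is the closed ball with center $z$
and radius $r$.

We use the definitions of \cite{CKMRV22}. A \emph{configuration} is a
nonempty, locally finite set $\mC\subseteq\R^d$. Write $\mC_r=\mC\cap
B(0,r)$. Then $\mC$ has \emph{density} $\rho$ if $|\mC_r|/\vol
B(0,r)\to\rho$, and its \emph{lower energy} for a potential
$p\colon(0,\infty)\to\R$ is
\[
E_p(\mC)=\liminf_{r\to\infty}\frac1{|\mC_r|}
\sum_{\substack{x,y\in\mC_r\\x\ne y}}p\big(|x-y|\big).
\]
A configuration \emph{minimizes energy} for $p$, or is a \emph{ground state},
if this lower limit is a limit (possibly infinite) and no configuration of
the same density has smaller lower energy.

A smooth function $g$ on $(0,\infty)$ is \emph{completely monotonic} if
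$(-1)^jg^{(j)}\ge0$ for all $j\ge0$. Theorem~1.4 of \cite{CKMRV22},
conjectured by Cohn and Kumar \cite{CK}, says that $\Lambda$ minimizes energy
for $g(r^2)$ whenever $g$ is completely monotonic, and that it is the only
periodic minimizer when the energy is finite and nonzero. Cohen, Cohn, and
Viazovska \cite{CCV} extended the uniqueness to isometry-invariant point
processes. The planar analogue has recently been proved by OpenAI \cite{OAI},
with uniqueness due to Faulhuber and Petersen \cite{FP}. These statements all
concern the same class of potentials. B\'etermin and Petrache \cite{BP} gave
examples beyond this class for the minimization among planar lattices, and
they asked how far the class can be enlarged when all periodic configurations
and all densities are allowed.

\subsection{Monotonicity of finite order}

\begin{definition}
Let $k\ge2$. A continuous function $g\colon(0,\infty)\to\R$ is
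\emph{monotonic of order $k$} if $(-1)^jg^{(j)}\ge0$ for $0\le j\le k$, in
the sense of distributions.
\end{definition}

Order $2$ means nonnegative, weakly decreasing, and convex. By Williamson's
theorem \cite{Wil}, $g$ is monotonic of order $k+1$ if and only if
\begin{equation}\label{eq:williamson}
g(u)=\int(1-tu)_+^k\,dm(t)
\end{equation}
for some measure $m$ on $[0,\infty)$, where $x_+=\max(x,0)$. Our main theorem
is the following.

\begin{theorem}\label{thm:main}
There are constants $N$ and $k_0$, depending only on $d$, with the following
property. Let $0<\beta<2$, and let $k\ge k_0$ be an integer such that
\begin{equation}\label{eq:kcond}
k^N(2/e)^k\le2-\beta.
\end{equation}
Then $\Lambda$ minimizes energy for $r\mapsto g(r^\beta)$ whenever $g$ is
monotonic of order $k+1$.
\end{theorem}

This class of potentials is invariant under rescaling, so $\rho^{-1/d}\Lambda$
is a ground state at every density $\rho$. For example, that is true for the
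soft-sphere potential $(1-r)_+^k$ when $k$ is large. We know of no earlier
example, in more than one dimension, of a nonzero finite-range potential for
which a single lattice is proved optimal at all densities.

When $g$ is completely monotonic, Theorem~\ref{thm:main} applies to every
$\beta<2$, and universal optimality is its limiting case $\beta\to2$. (This
is not a new proof of universal optimality, because we use the constructions
in \cite{CKMRV22}.) The restriction $\beta<2$ and the constant $2/e$ are both
sharp.

\begin{theorem}\label{thm:sharp}
Let $k_d(\beta)$ be the least $k\ge2$ such that $\Lambda$ minimizes energy
for $g(r^\beta)$ whenever $g$ is monotonic of order $k$, or $\infty$ if there
is none. Then $k_d(\beta)=\infty$ for $\beta\ge2$, while as $\beta$ increases
to $2$,
\[
k_d(\beta)=\frac{L}{1-\log2}+O\big(L^{1/3}\big),
\qquad\text{where }L=\log\frac1{2-\beta}.
\]
\end{theorem}

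The lower bound uses only the fact that uniform density is unfavorable at
high density unless the potential is positive definite (compare \cite{Su}).
Deciding when $(1-r^\beta)_+^k$ is positive definite is known as Kuttner's
problem \cite{GKR}. Thus, to leading order as $\beta\to2$, crystallization
into $\Lambda$ requires no more derivatives than positive definiteness does.

\subsection{Stability}

Our next theorem strengthens the uniqueness assertion and lets the potential
vary in an open set. For a Borel function $q\colon(0,\infty)\to\R$ that is
$C^2$ on $[1,\infty)$, let
\[
\|q\|=\sup_{0<r<1}|q(r)|+\max_{0\le j\le2}\,\sup_{r\ge1}r^N\big|q^{(j)}(r)\big|,
\]
with $N$ as above. For $x\in\mC$, consider bijections between a subset of
$\mC$ containing $\mC\cap B(x,R)$ and a subset of some copy $L$ of $\Lambda$
containing $L\cap B(x,R)$. Let $\delta_R(\mC,x)$ be the infimum of the
$\eta\le1$ for which some such bijection moves each point by at most $\eta$,
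and let it be $1$ if there is no such $\eta$. This quantity detects
vacancies, interstitials, and strain. Set
\[
\Err_R(\mC)=\liminf_{r\to\infty}\frac1{|\mC_r|}\sum_{x\in\mC_r}\delta_R(\mC,x)^2.
\]

\begin{theorem}\label{thm:stable}
Let $p$ be a potential as in Theorem~\ref{thm:main}, or a completely
monotonic function of squared distance, with $0<E_p(\Lambda)<\infty$. There
exists $c>0$ such that
\[
E_{p+q}(\mC)\ge E_{p+q}(\Lambda)+cR^{-2d}\Err_R(\mC)
\]
for every $q$ with $\|q\|\le c$, every $R\ge1$, and every configuration $\mC$
of density $1$. In particular, $\Lambda$ minimizes energy for $p+q$, and up
to isometry it is the only periodic configuration of density $1$ that does.
\end{theorem}

No sign condition is imposed on $q$ or its Fourier transform. The theorem
applies, for instance, to a Gaussian cut off smoothly at a large radius, and
to $e^{-r^\beta}$ with $\beta$ slightly greater than $2$. The square in the
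definition of $\Err_R$ cannot be replaced by a smaller power, since a
volume-preserving strain of size $t$ raises Gaussian energy by only $O(t^2)$.
For completely monotonic $p$ and $q=0$, the theorem is a quantitative
counterpart of the uniqueness theorem in \cite{CCV}. Stability estimates for
sphere packing in these dimensions were proved by B\"or\"oczky, Radchenko,
and Ramos \cite{BRR}, and estimates for the planar Coulomb energy are
announced in \cite{Abr}.

The same method handles attractive tails that decay as slowly as summability
permits. Among planar lattices, the corresponding statement is due to
B\'etermin \cite{Bet}.

\begin{corollary}\label{cor:LJ}
Let $s>t>d$. For all sufficiently large $\rho$, the lattice
$\rho^{-1/d}\Lambda$ minimizes energy for the Lennard-Jones potential
$r^{-s}-r^{-t}$ among all configurations of density $\rho$.
\end{corollary}

\subsection{Proof techniques}

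The linear programming bound \cite{CE,CK} proves optimality by means of an
auxiliary function $f$ with $f\le p$ and $\widehat f\ge0$. The interpolation
theorem of \cite{CKMRV22} leaves only one candidate for $f$, and a small
change in $p$ can destroy these inequalities at large radii
(Proposition~\ref{prop:noLP}). We therefore allow them to fail, and pay for
the failure with the slack at small radii.

Specifically, the slack controls a quantity $D(X)$, which measures how far
the short distances and low Bragg peaks of a periodic configuration $X$ lie
from the vector lengths of $\Lambda$. We show geometrically that $D(X)$ also
controls the long distances and high Bragg peaks, up to a polynomial factor.
It follows that a perturbation $q$ changes the energy gap between $X$ and
$\Lambda$ by $O(\|q\|D(X))$. The idea of absorbing long-range interactions
through rigidity is due to Theil \cite{T}. In our setting the interpolation
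basis cancels the terms that are linear in the strain.

It remains to treat $(1-tr^\beta)_+^k$ for all $t$ at once. At intermediate
scales it is a small perturbation of a completely monotonic function. At low
density it is steep, and we compare it with the sphere packing functions of
\cite{V,CKMRV17}. At high density we pass to the Fourier transform, in the
spirit of the duality relations of \cite{TS}, and split it into a steep part,
an inverse power law, and a remainder. The steep part comes from the product
formula for a Bessel function, and the size of that function beyond its first
zero accounts for the constant $2/e$.

We rely on the computer-verified inequalities in \cite{V,CKMRV17,CKMRV22},
but no further computation is needed. Some steps use compactness, and we do
not obtain numerical values for $k_0$ or $c$.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} states the results we quote.
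Section~\ref{sec:rigidity} proves the rigidity estimate, and
Section~\ref{sec:margin} converts it into a perturbation bound. We analyze
truncated powers in Section~\ref{sec:powers} and deduce the theorems in
Section~\ref{sec:proofs}. Section~\ref{sec:open} discusses the limits of
linear programming and some open problems.

\section{Preliminaries and background on auxiliary functions}
\label{sec:prelim}

We write $A\ll B$ or $A=O(B)$ when $|A|\le CB$, with $C$ depending only on
$d$ unless stated otherwise. Radial functions on $\R^d$ are identified with
functions of the radius, and $\widehat f(\xi)=\int f(x)e^{-2\pi i\langle
x,\xi\rangle}\,dx$. Let $n_0=1$ if $d=8$ and $n_0=2$ if $d=24$, and set
\[
\mR=\{\sqrt{2n}:n\ge n_0\},\qquad r_0=\sqrt{2n_0},\qquad
\omega(r)=\dist(r,\mR)^2.
\]
Thus $\mR$ is the set of nonzero vector lengths of $\Lambda$. The function
$\omega$ is at most $4$, and it is bounded away from zero on $(0,1]$. Let
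$\mV$ be the space of bounded Borel functions $(0,\infty)\to\R$ that are
$O(r^{-d-\eta})$ for some $\eta>0$ (with any constant).

\subsection{The interpolation basis}

\begin{theorem}[{\cite[Theorems~1.7, 1.9, and~3.1]{CKMRV22}}]\label{thm:basis}
A radial Schwartz function $f$ is determined by the values and first
derivatives of $f$ and $\widehat f$ on $\mR$. There are radial Schwartz
functions $a_n,b_n$ for $n\ge n_0$ for which all these data vanish except
$a_n(\sqrt{2n})=1$ and $b_n'(\sqrt{2n})=1$. Each Schwartz seminorm of $a_n$,
$b_n$, $\widehat a_n$, and $\widehat b_n$ grows at most polynomially in $n$.
\end{theorem}

These functions are real, by uniqueness. We now fix $N$ to be an integer
with $N\ge3d+9$ such that
\begin{equation}\label{eq:N}
\sum_{n\ge n_0}n^{-N/2}\max_{h\in\{a_n,b_n,\widehat a_n,\widehat b_n\}}\,
\max_{0\le j\le2}\,\sup_{r\ge0}\,(1+r)^{3d+9}\big|h^{(j)}(r)\big|<\infty.
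\end{equation}

\subsection{Optimal auxiliary functions}

Call a smooth radial function $h$ \emph{strict} if $h>0$ on
$[0,\infty)\setminus\mR$, while $h=0$ and $h''>0$ on $\mR$. On each bounded
interval, a strict function is at least a positive multiple of $\omega$.

\begin{theorem}[\cite{CKMRV22,V,CKMRV17}]\label{thm:aux}
\leavevmode
\begin{enumerate}
\item For each $\alpha>0$ there is a radial Schwartz function $f_\alpha$ such
that $e^{-\alpha r^2}-f_\alpha$ and $\widehat f_\alpha$ are strict.
\item There is a radial Schwartz function $f_*$ such that $\widehat f_*$ is
strict, $f_*=0$ on $\mR$, $f_*'(r_0)<0$, $f_*<0$ on
$(r_0,\infty)\setminus\mR$, and $f_*''<0$ on $\mR\setminus\{r_0\}$.
\end{enumerate}
\end{theorem}

Part~(1) is Lemma~6.2 of \cite{CKMRV22} with the remark following it, and
part~(2) comes from \cite[Theorem~3]{V} and \cite[Section~4]{CKMRV17}. The
assertions about second derivatives are contained in the proofs given there.
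Near each root in question, the function is written as $\sin^2(\pi r^2/2)$
times a convergent Laplace transform of a nonzero kernel of constant sign;
for part~(1), see (6.2) and (6.4) in \cite{CKMRV22}. The root of $f_*$ at
$r_0$ is simple because otherwise Theorem~\ref{thm:basis} would force
$f_*=0$.

\subsection{Poisson summation}

The letter $X$ always denotes a periodic configuration of density $1$. Let
$\Gamma$ be a lattice of periods and $V=|X/\Gamma|$. Define measures $\mu_X$
and $\mu_X^*$ on $(0,\infty)$ by
\begin{align*}
\int u\,d\mu_X&=\frac1V\sum_{x\in X/\Gamma}\,\sum_{y\in X\setminus\{x\}}u\big(|x-y|\big),\\
\int u\,d\mu_X^*&=\sum_{\xi\in\Gamma^*\setminus\{0\}}
\bigg|\frac1V\sum_{x\in X/\Gamma}e^{2\pi i\langle x,\xi\rangle}\bigg|^2u\big(|\xi|\big).
\end{align*}
Then $E_u(X)=\int u\,d\mu_X$ for $u\in\mV$. Since $\Lambda$ is self-dual,
$\mu_\Lambda=\mu_\Lambda^*$, and we call this measure $\sigma$. If $f$ and
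$\widehat f$ are continuous on $\R^d$ and lie in $\mV$, then Poisson
summation gives $f(0)+\int f\,d\mu_X=\widehat f(0)+\int\widehat
f\,d\mu_X^*$. Subtracting the same identity for $\Lambda$ yields
\begin{equation}\label{eq:poisson}
\int f\,d(\mu_X-\sigma)=\int\widehat f\,d(\mu_X^*-\sigma).
\end{equation}

\section{Rigidity of the $E_8$ and Leech lattices}\label{sec:rigidity}

\subsection{Separated sets}

Call $Y\subseteq\R^d$ \emph{separated} if its points are at mutual distance
at least $1$, and write $(\psi*Y)(z)=\sum_{y\in Y}\psi(z-y)$. Fix a Schwartz
function $\chi\ge0$ with $\chi(0)>0$ and $\widehat\chi(0)=1$, such that
$\widehat\chi$ is supported in $B(0,1)$. For a constant $R_0$ to be chosen in
the next lemma, define $\Delta_S(z)\ge0$ by
\[
\Delta_S(z)^2=\int_{B(z,S)}|\chi*Y-1|^2+
\sum_{x\in Y\cap B(z,S)}\,\sum_{\substack{y\in Y\\0<|x-y|\le R_0}}\omega\big(|x-y|\big).
\]
For a copy $L$ of $\Lambda$, let $\dist_{z,S}(Y,L)$ be the maximum of
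\[
\min\big(\tfrac12,\ \dist(x,Y)+\dist(x,L)\big)
\]
over $x\in(Y\cup L)\cap B(z,S)$, or $0$ if there are no such $x$.

Fix a basis $v_1,\dots,v_d$ of $\Lambda$. Choose $R_1\ge3$ so that in every
ball of radius $R_1-2$, every copy of $\Lambda$ contains a congruent image of
$\{0,v_1,\dots,v_d\}$.

\begin{lemma}\label{lem:local}
There are constants $R_0\ge2$ and $C_0$ such that for every separated set $Y$
and every $z\in\R^d$, some copy $L_z$ of $\Lambda$ satisfies
$\dist_{z,R_1}(Y,L_z)\le C_0\Delta_{R_0}(z)$.
\end{lemma}

\begin{proof}
Suppose not. For each $j$ there is then a counterexample $Y_j$ with $z=0$,
$R_0=2j$, and $C_0=j$. Write $\eta_j$ for its value of $\Delta_{2j}(0)$, so
that $\eta_j<1/(2j)$. After passing to a subsequence, $Y_j$ converges locally
to a separated set $Y$. All distances in $Y$ lie in $\mR$. Moreover
$\chi*Y=1$, because $\chi*Y_j\to\chi*Y$ locally uniformly.

We claim that $Y$ is a copy of $\Lambda$. The argument follows
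\cite[Section~8]{CE} and \cite[Lemma~3.3]{CCV}. Since $\chi*Y=1$, the set $Y$
lies in no hyperplane. Let $y_0\in Y$. By polarization, the vectors in
$Y-y_0$ have even norms and integral inner products, so they generate an even
lattice of full rank, whose covolume is at least $1$. Let $L$ be its
translate by $y_0$. Then $1=\chi*Y\le\chi*L$, while the mean of $\chi*L$ is
the reciprocal of the covolume. Hence the covolume is $1$ and
$\chi*L=\chi*Y$, which implies $L=Y$. An even unimodular lattice in $\R^d$
with no nonzero vector shorter than $r_0$ is isometric to $\Lambda$
\cite[Chapters~16 and~18]{SPLAG}, and the claim follows.

List the points of $Y\cap B(0,R_1+2)$ as $y_0,\dots,y_m$, with
$y_0,\dots,y_d$ affinely independent, and let $y_i^j\in Y_j$ converge to
$y_i$. For large $j$, the element of $\mR$ nearest to $|y_i^j-y_l^j|$ is
$|y_i-y_l|$, so these distances differ by at most $\eta_j$. The Gram--Schmidt
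process attaches an orthonormal affine frame to the first $d+1$ points, and
the coordinates of all the points in this frame are smooth functions of their
mutual distances. The isometry $g_j$ that takes the frame of $(y_i)$ to the
frame of $(y_i^j)$ therefore satisfies $|g_jy_i-y_i^j|\le C\eta_j$, with $C$
independent of $j$, and $g_j$ tends to the identity. For large $j$, each
point of $Y_j\cap B(0,R_1)$ is some $y_i^j$, and each point of $g_jY\cap
B(0,R_1)$ is some $g_jy_i$. Thus $\dist_{0,R_1}(Y_j,g_jY)\le C\eta_j$, which
is a contradiction once $j>C$.
\end{proof}

From now on $R_0$ is fixed.

\begin{lemma}\label{lem:chain}
In the setting of Lemma~\ref{lem:local}, $\dist_{z,S}(Y,L_z)\ll
S^2\Delta_{S+R_0}(z)$ for all $S\ge1$.
\end{lemma}

\begin{proof}
Let $\eta=C_0\Delta_{S+R_0}(z)$, so that $\dist_{w,R_1}(Y,L_w)\le\eta$ for
all $w\in B(z,S)$. We may assume that $\eta S^2$ is less than a small
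constant, since the left side of the desired inequality is at most $1/2$.

Suppose $w,w'\in B(z,S)$ and $|w-w'|\le1$. Choose a congruent image of
$\{0,v_1,\dots,v_d\}$ in $L_w\cap B(w,R_1-2)$. Each of its points is within
$\eta$ of a point of $Y\cap B(w',R_1)$, and so within $2\eta$ of a point of
$L_{w'}$. This correspondence extends to an affine map
\[
x\mapsto x+A(x-z)+b,\qquad |A|\ll\eta,\quad|b|\ll\eta S,
\]
which sends $L_w$ into $L_{w'}$. Its determinant is an integer close to $1$,
and so it maps $L_w$ onto $L_{w'}$.

Given $w\in B(z,S)$, we compose at most $2S$ such maps along the segment from
$z$ to $w$. The result is an affine bijection $U\colon L_z\to L_w$ of the
same form, with $|A|\ll\eta S$ and $|b|\ll\eta S^2$. Thus $U$ and $U^{-1}$
move points of $B(z,S+1)$ by $O(\eta S^2)$. If $w\in Y$, then $w$ is within
$\eta$ of some $x\in L_w$, and hence within $O(\eta S^2)$ of $U^{-1}x\in
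L_z$. If $w\in L_z$, then $Uw\in L_w\cap B(w,1)$ is within $\eta$ of $Y$, and
hence $w$ is within $O(\eta S^2)$ of $Y$.
\end{proof}

\subsection{Periodic configurations}

Define the \emph{defect} of $X$ by
\[
D(X)=\int_{(0,R_0]}\omega\,d(\mu_X+\mu_X^*).
\]

\begin{proposition}\label{prop:rigidity}
For every periodic configuration $X$ of density $1$ and every $R\ge1$,
\[
\int_{(0,R]}\omega\,d(\mu_X+\mu_X^*)\ll R^{3d+8}D(X)
\qquad\text{and}\qquad
\Err_R(X)\ll R^{2d}D(X).
\]
\end{proposition}

\begin{proof}
Write $D=D(X)$. All counts and sums over periodic sets in this proof are per
unit volume, and $\|\cdot\|_2$ is the root mean square over $\R^d/\Gamma$.

\emph{Crowded points.} Let $Z$ consist of the points of $X$ within distance
$1$ of another point of $X$, and let $Y=X\setminus Z$, which is separated.
Both the number of points of $Z$ and the number of pairs at distance at most
$1$ are bounded by $\mu_X((0,1])\ll D$. Hence $n=1_{B(0,1/2)}*Z$ satisfies
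$\|n\|_2^2\ll D$. For any function $\psi$ we have $|\psi*Z|\ll\psi^\sharp*n$,
where $\psi^\sharp(x)=\sup_{B(x,1/2)}|\psi|$, and therefore
\begin{equation}\label{eq:crowded}
\|\psi*Z\|_2\ll D^{1/2}\int_{\R^d}\psi^\sharp.
\end{equation}
Taking $\psi=1_{B(0,R+1)}$ shows that $Z$ has $O(R^{2d}D)$ pairs at distance
at most $R$. There are $O(R^dD)$ such pairs with one point in $Z$ and one in
$Y$.

By Parseval's identity, $\|\chi*X-1\|_2^2\le\mu_X^*((0,1])\ll D$. Thus
$\|\chi*Y-1\|_2^2\ll D$ by \eqref{eq:crowded}. Define $\Delta_S$ and $L_z$
using $Y$. By Fubini's theorem, for $S\ge1$,
\begin{equation}\label{eq:Delta}
\|\Delta_S\|_2^2\ll S^dD\qquad\text{and}\qquad
\frac1V\sum_{x\in Y/\Gamma}\Delta_S(x)^2\ll S^dD.
\end{equation}

\emph{Physical space.} Let $x,y\in Y$ with $0<|x-y|\le R$. If
$\dist_{x,R}(Y,L_x)<1/2$, then $x$ and $y$ are within that distance of
distinct points of $L_x$. In all cases, therefore,
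\[
\omega\big(|x-y|\big)\ll\dist_{x,R}(Y,L_x)^2\ll R^4\Delta_{R+R_0}(x)^2
\]
by Lemma~\ref{lem:chain}. Summing over $y$ and $x$ and including the pairs
that meet $Z$ gives $\int_{(0,R]}\omega\,d\mu_X\ll R^{2d+4}D$.

Matching points of $Y$ with points of $L_x$ at distance less than $1/2$ is
one-to-one, since both sets are separated. Hence
$\delta_R(X,x)\le2\dist_{x,R}(Y,L_x)$ when $B(x,R)$ does not meet $Z$. These
points $x$ contribute $O(R^{d+4}D)$ to $\Err_R(X)$, and there are
$O(R^{2d}D)$ other points. This proves the bound for $\Err_R(X)$.

\emph{Fourier space.} Let $\tau=\frac12+iR^{-2}$ and
$\psi(x)=\operatorname{Im}\big((i/\tau)^{d/2}e^{-\pi i|x|^2/\tau}\big)$. Then
\[
\widehat\psi(r)=\sin(\pi r^2/2)\,e^{-\pi r^2/R^2}
\quad\text{and}\quad
|\psi(x)|+|\nabla\psi(x)|\ll(1+|x|)e^{-2|x|^2/R^2}.
\]
Because $\widehat\psi$ vanishes on $\{0\}\cup\mR$, Poisson summation gives
$\psi*L=0$ for every copy $L$ of $\Lambda$. Compare $(\psi*Y)(z)$ with
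$(\psi*L_z)(z)=0$ using the same matching as above. For each integer $S\ge1$,
there are $O(S^d)$ points $x\in Y\cup L_z$ with $S-1\le|x-z|\le S$. We bound
the contribution of a matched pair using $\nabla\psi$. We bound that of an
unmatched point using $\psi$, noting that $\dist_{z,S}(Y,L_z)=1/2$ if such a
point exists. Since $2(S-2)_+^2\ge S^2-8$, we obtain
\begin{align*}
|(\psi*Y)(z)|&\ll\sum_{S\ge1}S^{d+1}e^{-S^2/R^2}\dist_{z,S}(Y,L_z)\\
&\ll\sum_{S\ge1}S^{d+3}e^{-S^2/R^2}\Delta_{S+R_0}(z).
\end{align*}
By \eqref{eq:Delta} and the triangle inequality, $\|\psi*Y\|_2\ll
R^{3d/2+4}D^{1/2}$, while $\|\psi*Z\|_2\ll R^{d+1}D^{1/2}$ by
\eqref{eq:crowded}. Parseval's identity now yields
\[
\int\widehat\psi^{\,2}\,d\mu_X^*=\|\psi*X\|_2^2\ll R^{3d+8}D.
\]
For $2\le r\le R$ we have $\omega(r)\le\dist(r^2,2\Z)^2\le\sin^2(\pi
r^2/2)\ll\widehat\psi(r)^2$, and the radii $r\le2$ are included in $D$.
\end{proof}

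\section{The margin of a potential}\label{sec:margin}

\begin{definition}
The \emph{margin} $M(u)$ of $u\in\mV$ is the supremum of the $c\in\R$ such
that
\[
\int u\,d(\mu_X-\sigma)\ge cD(X)\qquad\text{and}\qquad
\int u\,d(\mu_X^*-\sigma)\ge cD(X)
\]
for all periodic $X$ of density $1$, with $M(u)=-\infty$ if there is no such
$c$.
\end{definition}

If $M(u)\ge0$, then no periodic configuration has less energy than $\Lambda$.
Imposing the second inequality makes the margin invariant under the Fourier
transform.

\begin{lemma}\label{lem:rules}
The following hold for functions in $\mV$.
\begin{enumerate}
\item $M(u+v)\ge M(u)+M(v)$, and $M(tu)=tM(u)$ for $t>0$. If $u=\int
u_t\,dm(t)$ with $u_t\ge0$ and $M(u_t)\ge c\ge0$ for all $t$, then
$M(u)\ge\int c\,dm$.
\item If $u\ge v$, with equality on $\mR$, then $M(u)\ge M(v)$.
\item If $u$ and $\widehat u$ are continuous on $\R^d$ and lie in $\mV$, then
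$M(u)=M(\widehat u)$.
\item Let $f$ be a radial Schwartz function such that $u-f$ and $\widehat f$
are nonnegative, vanish on $\mR$, and are at least $c\,\omega$ on $(0,R_0]$.
Then $M(u)\ge c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts~(1) and~(2) follow from the definition and Tonelli's theorem, and
part~(3) follows from \eqref{eq:poisson} applied to $u$ and $\widehat u$.
Whenever $u-f$ and $\widehat f$ vanish on $\mR$, equation \eqref{eq:poisson}
gives
\begin{equation}\label{eq:slack}
\int u\,d(\mu_X-\sigma)=\int(u-f)\,d\mu_X+\int\widehat f\,d\mu_X^*,
\end{equation}
and likewise with $\mu_X$ and $\mu_X^*$ interchanged. This proves part~(4).
\end{proof}

Part~(4) is the linear programming bound with its slack retained. The next
proposition is what takes us beyond it.

\begin{proposition}\label{prop:perturb}
There is a constant $C$ such that $M(q)\ge-C\|q\|$ whenever $\|q\|<\infty$.
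\end{proposition}

\begin{proof}
Let $f=\sum_{n\ge n_0}\big(q(\sqrt{2n})\,a_n+q'(\sqrt{2n})\,b_n\big)$. By
\eqref{eq:N}, the functions $f$ and $\widehat f$ and their first two
derivatives are $O\big(\|q\|(1+r)^{-3d-9}\big)$ and can be computed term by
term. Both $q-f$ and $\widehat f$ vanish on $\mR$ together with their first
derivatives. Using Taylor's theorem for $r\ge1$ and $\omega\gg1$ for $r<1$,
we find that
\[
|q(r)-f(r)|+|\widehat f(r)|\ll\|q\|\,\omega(r)(1+r)^{-3d-9}.
\]
By Proposition~\ref{prop:rigidity} and summation over dyadic intervals, the
integral of the right side against $\mu_X+\mu_X^*$ is $O(\|q\|D(X))$. Now
apply \eqref{eq:slack} and its counterpart.
\end{proof}

In particular, $M(v)\ge M(u)-C\|u-v\|$. Thus, if the margin is positive on a
set that is compact for $\|\cdot\|$, then it is bounded away from zero on a
uniform neighborhood of that set.

\begin{lemma}\label{lem:gauss}
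\leavevmode
\begin{enumerate}
\item The margin of $e^{-\alpha r^2}$ is positive, and it is bounded away
from zero for $\alpha$ in any compact subset of $(0,\infty)$. Every nonzero
completely monotonic function of squared distance in $\mV$ has positive
margin.
\item There is a constant $K_0\ge1$ such that
$M\big(\min(r^{-s},K_0)\big)\ge1/K_0$ for all $s\in[d+1,d+2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertion about Gaussians follows from Theorem~\ref{thm:aux}(1),
Lemma~\ref{lem:rules}(4), and the preceding remark. By Bernstein's theorem, a
completely monotonic function of squared distance is $\int e^{-\alpha
r^2}\,dm(\alpha)$ for a measure $m$ on $[0,\infty)$, and $m(\{0\})=0$ if the
function lies in $\mV$. Restrict $m$ to a compact subinterval of $(0,\infty)$
of positive measure and to its complement, and apply
Lemma~\ref{lem:rules}(1).

For part~(2), split
\begin{equation}\label{eq:power}
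r^{-s}=\frac1{\Gamma(s/2)}\int_0^\infty e^{-\alpha r^2}\alpha^{s/2-1}\,d\alpha
\end{equation}
as $u+v$, where $u$ comes from $\alpha\le\alpha_0$ and $\alpha_0\ge2$. The
interval $[1,2]$ gives a positive lower bound for $M(u)$ that is independent
of $s$ and $\alpha_0$. The function $q=v\,1_{[1,\infty)}$ satisfies
$\|q\|\to0$ as $\alpha_0\to\infty$, uniformly in $s$. We can therefore fix
$\alpha_0$ so that $M(u+q)$ is bounded away from zero. If $K_0\ge1$ exceeds
$u(0)$ for all $s$, then $\min(r^{-s},K_0)\ge u+q$ with equality for $r\ge1$.
Now apply Lemma~\ref{lem:rules}(2), enlarging $K_0$ if necessary.
\end{proof}

\section{Truncated powers at every scale}\label{sec:powers}

This section proves the following proposition.

\begin{proposition}\label{prop:powers}
There is a constant $k_0$ such that if $k\ge k_0$ and $1\le\beta<2$ satisfy
\eqref{eq:kcond}, then $(1-tr^\beta)_+^k$ has nonnegative margin for every
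$t>0$, and positive margin if $tr_0^\beta<1$.
\end{proposition}

\subsection{Steep potentials}

We will use the next lemma twice, once on each side of the Fourier transform.

\begin{lemma}\label{lem:steep}
There is a constant $T\ge1$ with the following property. Let $1\le\beta\le2$,
let $t_1\ge t_2\ge\dots\ge0$ satisfy $T\le\sum_{m\ge2}t_m<\infty$, and let
\[
u(r)=\prod_{m\ge1}\big(1-t_m\max(r,1)^\beta\big)_+.
\]
Then $M(u)\ge0$, and $M(u)>0$ if $t_1r_0^\beta<1$.
\end{lemma}

\begin{proof}
If $t_1r_0^\beta\ge1$, then $u$ is nonnegative and vanishes on $\mR$, so
$M(u)\ge0$. Otherwise, set
\[
x=r^\beta-r_0^\beta,\quad s_m=\frac{t_m}{1-t_mr_0^\beta},\quad
s=\sum_{m\ge1}s_m,\quad w(x)=\frac1s\prod_{m\ge1}(1-s_mx)_+.
\]
The function $v=u/(s\,u(r_0))$ equals $w(x)$ for $r\ge1$, and it suffices to
show that $M(v)>0$. Note that $|x|\ge|r-r_0|$ for $r\ge1$, and that
$s-s_1\ge T$.

The function $w$ is nonnegative, weakly decreasing, and convex, with
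$w(0)=1/s$, $w'(0)=-1$, and $w(x)\le e^{-sx}/s$. The elementary symmetric
functions of the $s_m$ satisfy $e_2\ge s(s-s_1)/2\ge sT/2$ and $e_3\le
se_2/3$. Expanding the product for $x\le0$, and using Bonferroni's inequality
$sw(x)\ge1-sx+e_2x^2-e_3x^3$ for $0\le x\le1/s$, we find that
$w(x)-1/s+x\ge Tx^2/3$ for $x\le1/s$. The left side is weakly increasing for
$x\ge0$ and is at least $x-1/s$. Thus
\begin{equation}\label{eq:curvature}
w(x)-\frac1s+x\ge
\begin{cases}
Tx^2/12&\text{if $x\le2/s$, and}\\
x/2&\text{if $x\ge2/s$.}
\end{cases}
\end{equation}

Next we remove the values of $v$ on $\mR$. Let $x_n$ be the value of $x$ at
$r=\sqrt{2n}$. Let $\ell_{n_0}$ be the constant $1/s$, and for $n>n_0$ let
$\ell_n$ be an affine function with $\ell_n\le w$ and $\ell_n(x_n)=w(x_n)$.
Fix a smooth function $\zeta\colon\R\to[0,1]$ supported in $[-1/2,1/2]$ with
$\zeta(0)=1$, and set
\[
q(r)=\sum_{n\ge n_0}\zeta(r^2-2n)\,\ell_n(x).
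\]
For $n>n_0$ we have $x_n\gg\sqrt n$, and by convexity the slope of $\ell_n$
has absolute value at most $2w(x_n/2)/x_n$. The value $\ell_n(x_n)$ and this
slope are therefore $O(e^{-x_n/2}/s)$, and so $\|q\|\ll1/T$.

Let $f$ be the positive multiple of the function $f_*$ from
Theorem~\ref{thm:aux}(2) for which $df/dx=-1$ at $r_0$. There is a constant
$C_1$ such that $|f+x|\le C_1x^2$ for $1\le r\le r_0+1$. The function
$h=v-q-f$ vanishes on $\mR$. For large $T$ we bound it from below on four
ranges, uniformly in $\beta$.
\begin{itemize}
\item If $r<1$, then $q=0$, and $v\ge T(r_0-1)^2/12$ by
\eqref{eq:curvature}. Hence $h\ge1$.
\item If $1\le r^2\le r_0^2+1/2$ and $x\le1/(2C_1+2)$, then $q\le1/s$, and
\eqref{eq:curvature} gives $w-1/s+x\ge(C_1+1)x^2$. Hence $h\ge
x^2\ge\omega$.
\item If $r^2\le r_0^2+1/2$ and $x\ge1/(2C_1+2)$, then $-f$ is bounded away
from zero. Hence so is $h\ge-f-1/T$.
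\item If $r^2\ge r_0^2+1/2$, then $q\le v$, because $w\ge\max(\ell_n,0)$ for
$n>n_0$. Hence $h\ge-f$.
\end{itemize}
By Theorem~\ref{thm:aux}(2), the functions $h$ and $\widehat f$ are
nonnegative and at least $c\,\omega$ on $(0,R_0]$, where $c>0$ depends only
on $d$. Lemma~\ref{lem:rules}(4) and Proposition~\ref{prop:perturb} now give
$M(v)\ge M(v-q)+M(q)\ge c-O(1/T)$, which is positive for large $T$.
\end{proof}

\subsection{The Fourier transform of a truncated power}

Let
\[
\varphi_\beta(r)=(1-r^\beta/k)_+^k.
\]
We first analyze $\widehat\varphi_2$ and then its difference from
$\widehat\varphi_\beta$. Let $\nu=k+d/2$, which is an integer, let
$z_1<z_2<\cdots$ be the positive zeros of the Bessel function $J_\nu$, and
set
\[
\mJ(z)=\nu!\,(2/z)^\nu J_\nu(z)=\prod_{m\ge1}\big(1-z^2/z_m^2\big).
\]
By \cite[Chapter~IV, Theorem~4.15]{SW},
\begin{equation}\label{eq:bessel}
\widehat\varphi_2(r)=\widehat\varphi_2(0)\,\mJ\big(2\pi\sqrt k\,r\big),
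\end{equation}
and $\widehat\varphi_2(0)\to\pi^{d/2}$ as $k\to\infty$. We will use the
classical facts \cite[Chapters~II and~XV]{Wat}
\[
z_1>\nu,\qquad z_2-z_1>\pi,\qquad\sum_{m\ge1}z_m^{-2}=\frac1{4(\nu+1)},
\qquad|J_\nu(z)|\le e^{|\operatorname{Im}z|}.
\]

\begin{lemma}\label{lem:bessel}
For large $k$ we can write $\widehat\varphi_2=\Psi+W$ as follows. The
function $\Psi$ is an integral, against a positive measure of mass $O(1)$, of
products $\prod_{m\ge1}(1-t_mr^2)_+$ with $t_1\ge t_2\ge\dots\ge0$ and
$1\le\sum_{m\ge2}t_m<\infty$. The function $W$ is smooth, and
\[
\big|W^{(j)}(r)\big|\le k^N(2/e)^kr^{-N}\qquad\text{for $r>0$ and $0\le j\le2$.}
\]
In particular, $\Psi$ is weakly decreasing and $0\le\Psi(r)\ll e^{-r^2}$.
\end{lemma}

\begin{proof}
Let $Q(z)=\prod_{m\ge2}(1-z^2/z_m^2)$. Fix a smooth, even probability density
$\psi$ supported in $[-1,1]$, let $\Theta(y)=\int(y+t)_+\psi(t)\,dt$, and set
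\[
\theta(z)=\frac1{z_1}\Theta\Big(z_1-\frac{z^2}{z_1}\Big)
=\int\Big(1+\frac t{z_1}\Big)\Big(1-\frac{z^2}{z_1^2+tz_1}\Big)_+\psi(t)\,dt.
\]
Then $\theta(z)=1-z^2/z_1^2$ for $0\le z\le z_1-1$, and $\theta(z)=0$ for
$z\ge z_1+1$. Define $\Psi(r)=\widehat\varphi_2(0)\,(\theta Q)(2\pi\sqrt
k\,r)$. Since $z_1+1<z_2$, we can replace each factor of $Q$ by its positive
part without changing $\Psi$. Thus $\Psi$ has the required form, with
\[
\sum_{m\ge2}t_m\ge4\pi^2k\Big(\frac1{4(\nu+1)}-\frac1{\nu^2}\Big)\ge1.
\]

To estimate $W$, let $b(z)=\nu!\,(2/z)^\nu$ and $0\le j\le2$. For real
$z\ge\nu-1$ and complex $z'$ with $|z'-z|\le3$, we have $\mJ(z')\ll b(z)$.
Cauchy's estimates therefore give $\mJ^{(j)}(z)\ll b(z)$. On the circle
$|z'-z_1|=2$ we have $|1-z'^2/z_1^2|\ge1/z_1$, and so they also give
$Q^{(j)}(z)\ll z_1b(z)$ for $|z-z_1|\le1$. On that interval,
$\theta^{(j)}\ll1/z_1$. It follows that $\mJ-\theta Q$ vanishes on
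$[0,\nu-1]$, and that for $z\ge\nu-1$,
\[
(\mJ-\theta Q)^{(j)}(z)\ll b(z)\ll\sqrt\nu\,(2/e)^\nu(\nu/z)^N
\]
by Stirling's formula. Substituting $z=2\pi\sqrt k\,r$ yields
$W^{(j)}(r)\ll k^{(N+3)/2}(2/e)^kr^{-N}$, which suffices for large $k$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $k$ be large, let $1\le\beta<2$, and put $\e=2-\beta$. Let $a=2$ if
$\beta\le3/2$ and $a=5/2$ otherwise, so that $a\ge\beta+1/2$. Then for $r>0$,
\[
\widehat\varphi_\beta(r)=\widehat\varphi_2(r)+\kappa r^{-d-\beta}+H(r),
\]
where $\kappa>0$ satisfies $\e\ll\kappa\ll\e$, and
$\partial^\gamma H(\xi)\ll\e|\xi|^{-d-a-|\gamma|}$ for
$\xi\in\R^d\setminus\{0\}$ and all multi-indices with $|\gamma|\le N$.
\end{lemma}

\begin{proof}
Let $\varrho(u)=(1-u/k)_+^k-1+u$ and $G(r)=\varrho(r^\beta)-\varrho(r^2)$, so
that
\[
\varphi_\beta=\varphi_2-r^\beta+r^2+G.
\]
Take Fourier transforms as tempered distributions. That of $r^2$ is supported
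at the origin. Away from the origin, that of $-r^\beta$ is $\kappa
r^{-d-\beta}$, where
\[
\kappa=-\pi^{-\beta-d/2}\,\frac{\Gamma((d+\beta)/2)}{\Gamma(-\beta/2)}
\]
is positive and comparable to $\e$. It remains to bound $H=\widehat G$.

Let $J=N+d+3$. We have $|\varrho(u)|,|u\varrho'(u)|\le\min(u,u^2)$, and
$|\varrho^{(j)}(u)|\le e^{-u/2}$ for $2\le j\le k/2$. Therefore
$(u\partial_u)^j\varrho\ll\min(u,u^2)$ for $j\le J+1$. For $j\le J$ it
follows that
\begin{align*}
(r\partial_r)^j\varrho(r^b)&\ll\min(r^b,r^{2b})\le r^2&&\text{if $1\le b\le2$, and}\\
\partial_b(r\partial_r)^j\varrho(r^b)&\ll(1+|\log r|)\min(r^b,r^{2b})\ll r^{5/2}
&&\text{if $3/2\le b\le2$.}
\end{align*}
When $\beta\le3/2$ we use the first bound and $\e\ge1/2$, and otherwise we
integrate the second over $\beta\le b\le2$. In both cases $\partial^\gamma
G(x)\ll\e|x|^{a-|\gamma|}$ for $|\gamma|\le J$.

Write $G=\sum_{l\in\Z}G_l$ using a smooth dyadic partition of unity, with
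$G_l$ supported where $|x|$ is comparable to $2^l$. Integration by parts
gives
\[
\partial^\gamma\widehat G_l(\xi)\ll\e\,2^{l(d+a+|\gamma|)}\big(1+2^l|\xi|\big)^{-J}
\]
for $|\gamma|\le N$. Since $J>d+a+N$, summing over $l$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:powers}}

Write $(1-tr^\beta)_+^k=\varphi_\beta(r/\lambda)$, where
$t=\lambda^{-\beta}/k$. We treat three ranges of $\lambda$, whose endpoints
$\lambda_0$ and $\lambda_1$ will depend only on $d$.

\subsubsection*{Low density}
Let $\lambda\le\lambda_0:=1/(2T)$. Then $(k-1)t\ge T$, and the assertion
follows from Lemma~\ref{lem:rules}(2) and Lemma~\ref{lem:steep} with
$t_1=\dots=t_k=t$ and $t_m=0$ for $m>k$.

\subsubsection*{High density}
By Lemmas~\ref{lem:bessel} and~\ref{lem:tail},
\[
\widehat\varphi_\beta=\Psi+\kappa r^{-d-\beta}+W+H,
\]
and in particular $\widehat\varphi_\beta\in\mV$. By Lemma~\ref{lem:rules}(3),
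it suffices to show that $u(r)=\widehat\varphi_\beta(\lambda r)$ has positive
margin. Hypothesis \eqref{eq:kcond} gives $|W^{(j)}(r)|\le\e r^{-N}$ for
$j\le2$. Hence there is a constant $K\ge1$ such that
\begin{equation}\label{eq:K}
|W(r)+H(r)|\le\tfrac12\kappa r^{-d-\beta}\qquad\text{for $r\ge K$.}
\end{equation}
For $1\le\beta\le2$, the function $e^{-r^\beta}$ is a completely monotonic
function of $r^2$. It is thus a mixture of Gaussians, and its Fourier
transform is positive. Moreover, $\varphi_\beta\to e^{-r^\beta}$ in
$L^1(\R^d)$ as $k\to\infty$, uniformly in $\beta$. By compactness there is a
constant $c_1>0$ such that for large $k$,
\begin{equation}\label{eq:c1}
\widehat\varphi_\beta(r)\ge c_1\qquad\text{for $r\le K$.}
\end{equation}

Let $K_0$ be as in Lemma~\ref{lem:gauss}, and fix $r_*\in(0,1/2)$ with
$(2r_*)^{-d-1}\ge2K_0$. Fix a smooth function $\zeta\colon[0,\infty)\to[0,1]$
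that is $0$ on $[0,r_*]$ and $1$ on $[2r_*,\infty)$. Set
\begin{align*}
u_1(r)&=\Psi\big(\lambda\max(r,1)\big),&
u_2(r)&=\kappa\lambda^{-d-\beta}\min\big(r^{-d-\beta},K_0\big),\\
u_3(r)&=\zeta(r)W(\lambda r),&
u_4(r)&=\zeta(r)H(\lambda r).
\end{align*}
Then $u=u_1+u_2+u_3+u_4$ for $r\ge1$. We claim that $u\ge u_1+u_2+u_3+u_4$
everywhere when $\lambda$ is large. For $r\ge2r_*$ this is clear. For
$K/\lambda\le r\le2r_*$, inequality \eqref{eq:K} gives
\[
u-u_1-u_3-u_4\ge\tfrac12\kappa(\lambda r)^{-d-\beta}
\ge\kappa\lambda^{-d-\beta}K_0\ge u_2.
\]
For $r\le K/\lambda\le r_*$ we have $u_3=u_4=0$ and
$u_1+u_2\ll\lambda^{-d-1}$, while $u\ge c_1$ by \eqref{eq:c1}. This proves
the claim, and so $M(u)\ge\sum_iM(u_i)$.

If $\lambda^2\ge T$, then $M(u_1)\ge0$ by Lemma~\ref{lem:steep} with exponent
$2$. Lemma~\ref{lem:gauss}(2) gives $M(u_2)\ge\kappa\lambda^{-d-\beta}/K_0$,
and the bound for $W$ gives $\|u_3\|\ll\e\lambda^{2-N}$. Finally,
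Lemma~\ref{lem:tail} and $a\ge2$ imply
\[
\partial^\gamma u_4(\xi)\ll\e\lambda^{-d-a}(1+|\xi|)^{-d-2-|\gamma|}
\qquad\text{for $|\gamma|\le N$.}
\]
Thus $u_4$, and also $\partial^\gamma(\xi^{\gamma'}u_4)$ for $|\gamma|=N$ and
$|\gamma'|\le2$, have $L^1$ norm $O(\e\lambda^{-d-a})$. Taking Fourier
transforms shows that $\widehat u_4$ is $C^2$ away from the origin, with
$\|\widehat u_4\|\ll\e\lambda^{-d-a}$. We apply
Proposition~\ref{prop:perturb} to $u_3$ and $\widehat u_4$ and use
$M(u_4)=M(\widehat u_4)$ to conclude that
\[
M(u)\ge\kappa\lambda^{-d-\beta}\big(K_0^{-1}-O(\lambda^{-1/2})\big).
\]
This bound is positive for $\lambda\ge\lambda_1$, where $\lambda_1$ does not
depend on $k$ or $\beta$.

\subsubsection*{Intermediate density}
The functions $e^{-(r/\lambda)^\beta}$ with $1\le\beta\le2$ and
$\lambda_0\le\lambda\le\lambda_1$ form a compact set for $\|\cdot\|$, and
their margins are positive by Lemma~\ref{lem:gauss}(1). As $k\to\infty$, the
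function $(1-y/k)_+^k$ and its first two derivatives converge locally
uniformly to those of $e^{-y}$, and they are bounded by $e^{-y/2}$ for
$k\ge4$. Therefore
$\|\varphi_\beta(r/\lambda)-e^{-(r/\lambda)^\beta}\|\to0$ uniformly in
$\beta$ and $\lambda$. By the remark after Proposition~\ref{prop:perturb},
$\varphi_\beta(r/\lambda)$ has positive margin throughout this range when $k$
is large. This completes the proof. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{From periodic to arbitrary configurations}

Density and energy are defined using balls, which do not tile space. We pass
to periodic configurations by packing balls of many sizes, as Lieb and
Lebowitz did in \cite{LL}.

\begin{lemma}\label{lem:transfer}
Let $u\in\mV$, $c\ge0$, and $R\ge1$. If the inequality $E_u(\mC)\ge
E_u(\Lambda)+c\Err_R(\mC)$ holds for all periodic configurations $\mC$ of
density $1$, then it holds for all configurations of density $1$.
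\end{lemma}

\begin{proof}
Suppose it fails for $\mC$. Then there are a real number $E<E_u(\Lambda)$ and
arbitrarily large radii $r$ such that
\begin{equation}\label{eq:badball}
\sum_{\substack{x,y\in\mC_r\\x\ne y}}u\big(|x-y|\big)
-c\sum_{x\in\mC_r}\delta_R(\mC,x)^2\le E\,|\mC_r|.
\end{equation}
In this proof implied constants may depend on $u$, $c$, $R$, and $E$.

Fix a small $\e>0$. Choose such radii $r_1<\dots<r_m$ and an integer
$\ell>r_m$, each much larger than the one before. Fill the cube $[0,\ell]^d$
with non-overlapping balls of radii $(1+\e)r_i$, starting with the largest.
At stage $i$, take a grid of side $2(1+\e)r_i$ and inscribe a ball in each
cell that lies in the uncovered region. The cells that meet the boundary of
that region have total volume at most $\e\ell^d/2$, provided the ratios of
successive scales are large. Hence each stage covers a fixed fraction of the
remaining volume as long as that volume exceeds $\e\ell^d$. For $m$ depending
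only on $\e$, at most $\e\ell^d$ is left uncovered. Below, $o(1)$ refers to
$r_1\to\infty$ with $\e$ fixed.

In each ball of radius $(1+\e)r_i$, place a translate of $\mC_{r_i}$ in the
concentric \emph{inner ball} of radius $r_i$, and extend with period lattice
$\ell\Z^d$. For large $r_1$, the number of points per cube lies between
$(1-O(\e))\ell^d$ and $\ell^d$. Two inner balls $B$ and $B'$ of radii $r$ and
$r'$ are at distance at least $\e(r+r')$, so the distances between their
points vary by a factor of $O(1/\e)$. If $u=O(r^{-d-\eta})$, their
interaction is therefore at most
$C_\e\int_B\int_{B'}|x-y|^{-d-\eta}\,dy\,dx$ in absolute value. The sum over
all $B'\ne B$ is $o(\vol B)$.

Now add $O(\e\ell^d)$ independent, uniformly random points per cube, so that
the resulting periodic configuration $X$ has density exactly $1$. Each new
point contributes $O(1)$ to the expected total energy, because $u\in\mV$. At
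an old point, $\delta_R$ has the same value as in $\mC$ unless the point is
within $R+1$ of a new point or of the boundary of its inner ball. Since $\mC$
has density $1$, the expected number of these exceptions per cube is
$(O(\e)+o(1))\ell^d$. By \eqref{eq:badball}, some outcome satisfies
\[
E_u(X)-c\Err_R(X)\le E+O(\e)+o(1).
\]
For small $\e$ and large $r_1$, this contradicts the hypothesis.
\end{proof}

\subsection{Optimality and stability}

The energy of $\Lambda$ exists and equals $\int p\,d\sigma$ whenever $p$ is
nonnegative or $\sigma$-integrable, so only the lower bounds need proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enlarge $k_0$ so that $k_0\ge4$ and $k^N(2/e)^k\le1$ for $k\ge k_0$. If
$\beta<1$ and $g$ is monotonic of order $k+1$, then so is $r\mapsto
g(r^\beta)$. For smooth $g$ this follows from Fa\`a di Bruno's formula, and
in general from averaging over dilations. Thus the case $\beta<1$ is
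contained in the case $\beta=1$, and we may assume $1\le\beta<2$.

Let $u_t(r)=(1-tr^\beta)_+^k$, and let $\mC$ have density $1$. For $t>0$,
Proposition~\ref{prop:powers} and Lemma~\ref{lem:transfer} with $c=0$ give
$E_{u_t}(\mC)\ge E_{u_t}(\Lambda)$, and for $t=0$ both sides are infinite. By
\eqref{eq:williamson}, our potential is $p=\int u_t\,dm(t)$. Fatou's lemma
then yields
\[
E_p(\mC)\ge\int E_{u_t}(\mC)\,dm(t)\ge\int E_{u_t}(\Lambda)\,dm(t)=E_p(\Lambda).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Write $p=\int u_t\,dm(t)$, with $u_t$ as above or, in the completely
monotonic case, with $u_t(r)=e^{-tr^2}$. Since $0<E_p(\Lambda)<\infty$, there
is a compact interval $I\subseteq(0,\infty)$ with $0<m(I)<\infty$ such that
$u_t(r_0)>0$ for $t\in I$. The functions $u_t$ with $t\in I$ form a compact
set for $\|\cdot\|$, and they have positive margin by
Proposition~\ref{prop:powers} or Lemma~\ref{lem:gauss}. Hence
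$p_0=\int_Iu_t\,dm(t)$ lies in $\mV$ and has positive margin.

If $\|q\|$ is small enough, then $M(p_0+q)\ge M(p_0)/2$ by
Proposition~\ref{prop:perturb}. By Proposition~\ref{prop:rigidity}, there is
$c>0$, depending only on $p$, such that
\[
E_{p_0+q}(\mC)\ge E_{p_0+q}(\Lambda)+cR^{-2d}\Err_R(\mC)
\]
for periodic $\mC$ of density $1$. Lemma~\ref{lem:transfer} removes the
periodicity. We also have $E_{p-p_0}(\mC)\ge E_{p-p_0}(\Lambda)$, by
Theorem~\ref{thm:main} or \cite[Theorem~1.4]{CKMRV22}. Adding these
inequalities proves the bound, because lower limits are superadditive.

Finally, a periodic minimizer has $\delta_R(\mC,x)=0$ for all $x$ and $R$.
The copies of $\Lambda$ form a compact set under local convergence, and so
$\mC$ is one of them.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LJ}]
After rescaling to density $1$, the potential is a positive multiple of
$r^{-s}-\e r^{-t}$, where $\e=\rho^{-(s-t)/d}$. Let $g_s\in\mV$ be the part
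of \eqref{eq:power} with $\alpha\le1$, and define $g_t$ likewise. The
function
\[
\widehat g_t(r)=\frac{\pi^{d/2}}{\Gamma(t/2)}\int_0^1e^{-\pi^2r^2/\alpha}\alpha^{(t-d)/2-1}\,d\alpha
\]
has finite norm because $t>d$. Hence $M(-g_t)=M(-\widehat g_t)>-\infty$,
while $M(g_s)>0$ by Lemma~\ref{lem:gauss}. For small $\e$ we obtain
$M(g_s-\e g_t)>0$, and $\Lambda$ minimizes energy for $g_s-\e g_t$ by
Lemma~\ref{lem:transfer}. The rest of the potential is a nonnegative mixture
of Gaussians when $\e\le\Gamma(t/2)/\Gamma(s/2)$, so $\Lambda$ minimizes
energy for it too.
\end{proof}

\subsection{The number of derivatives needed}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Theorem~\ref{thm:main} gives $k_d(\beta)\le L/(1-\log2)+O(\log L)$. For the
other direction, we first show that $k_d(\beta)>k+1$ whenever
$\widehat\varphi_\beta(r)<0$ for some $r>0$.

Let $\ell$ be a large integer and $\lambda=\ell r$. Choose $\ell^d$
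independent points in $[0,\ell)^d$ with probability density
$\ell^{-d}(1+\cos(2\pi x_1/\ell))$, and extend periodically. As
$\ell\to\infty$, the expected energy for $\varphi_\beta(\cdot/\lambda)$ is
\[
\lambda^d\big(\widehat\varphi_\beta(0)+\tfrac12\widehat\varphi_\beta(r)+o(1)\big).
\]
The energy of $\Lambda$ is a Riemann sum, equal to
$\lambda^d(\widehat\varphi_\beta(0)+o(1))$. Thus $\Lambda$ is not a ground
state for large $\ell$, although $(1-tu)_+^k$ is monotonic of order $k+1$.

If $\beta=2$, then $\widehat\varphi_\beta$ changes sign for every $k$, by
\eqref{eq:bessel}. If $\beta>2$ and $\widehat\varphi_\beta$ were nonnegative,
then it would be a probability density with characteristic function
$1-o(|x|^2)$ near $0$. Its variance would be zero, which is impossible. Hence
$k_d(\beta)=\infty$ for $\beta\ge2$.

Now let $1\le\beta<2$. Choose $y>0$ with $\operatorname{Ai}(-2^{1/3}y)<0$,
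where $\operatorname{Ai}$ is the Airy function. By \cite[10.19.8]{NIST},
\[
J_\nu\big(\nu+y\nu^{1/3}\big)\sim2^{1/3}\nu^{-1/3}\operatorname{Ai}\big({-2^{1/3}y}\big)
\]
as $\nu\to\infty$. Equation \eqref{eq:bessel} and Stirling's formula then
show that for large $k$,
\[
\min\widehat\varphi_2\le-(2/e)^ke^{-O(k^{1/3})}.
\]
On the other hand, $|\partial_b\varphi_b(r)|\le r^b|\log r|\,e^{-r^b/2}$, and
so $|\widehat\varphi_\beta-\widehat\varphi_2|\ll2-\beta$. Therefore
$\widehat\varphi_\beta$ takes a negative value if $k$ is large and
$(1-\log2)k+Ck^{1/3}\le L$, for a suitable constant $C$. This gives
$k_d(\beta)\ge L/(1-\log2)-O(L^{1/3})$.
\end{proof}

\section{Generalizations and open questions}\label{sec:open}

Because the margin is invariant under the Fourier transform, $\Lambda$ also
minimizes energy for the Fourier transforms of the potentials in
Proposition~\ref{prop:powers}. More generally, the rules in
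Section~\ref{sec:margin} prove optimality for potentials that have no optimal
auxiliary function, even arbitrarily close to a Gaussian.

\begin{proposition}\label{prop:noLP}
Let $p(r)=e^{-\alpha r^2}$ and $q=\e\nabla^2f_\alpha/(4\pi^2)$, with
$f_\alpha$ as in Theorem~\ref{thm:aux}. For small $\e>0$, the lattice
$\Lambda$ minimizes energy for $p+q$, but no Schwartz function $f$ satisfies
$f\le p+q$, $\widehat f\ge0$, and $\widehat f(0)-f(0)=E_{p+q}(\Lambda)$.
\end{proposition}

\begin{proof}
Optimality follows from Theorem~\ref{thm:stable}. If $f$ exists, we can make
it radial by averaging. Poisson summation over $\Lambda$ then forces $p+q-f$
and $\widehat f$ to vanish on $\mR$, along with their derivatives. The
function $f_\alpha+q$ has the same properties, because its Fourier transform
is $(1-\e r^2)\widehat f_\alpha$. Hence $f=f_\alpha+q$ by
Theorem~\ref{thm:basis}, but this Fourier transform takes negative values.
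\end{proof}

Theorem~\ref{thm:sharp} describes $k_d(\beta)$ only asymptotically. The most
natural single value is $\beta=1$, where the answer on the line is convexity.

\begin{problem}
What are $k_8(1)$ and $k_{24}(1)$?
\end{problem}

In the plane, universal optimality is now known \cite{OAI}. Our argument
would additionally require nondegenerate auxiliary functions as in
Theorem~\ref{thm:aux}, polynomially bounded substitutes for $a_n$ and $b_n$,
and a planar version of Proposition~\ref{prop:rigidity}. We have not
established these.

\begin{problem}
Do Theorems~\ref{thm:main}, \ref{thm:sharp}, and~\ref{thm:stable} hold for
the hexagonal lattice?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Bet} L.~B\'etermin, \emph{Two-dimensional theta functions and
crystallization among Bravais lattices}, SIAM J. Math. Anal. \textbf{48}
(2016), 3236--3269.

\bibitem{BP} L.~B\'etermin and M.~Petrache, \emph{Optimal and non-optimal
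lattices for non-completely monotone interaction potentials},
arXiv:1806.02233.

\bibitem{BRR} K.~J.~B\"or\"oczky, D.~Radchenko, and J.~P.~G.~Ramos, \emph{A
quantitative stability result for the sphere packing problem in dimensions 8
and 24}, arXiv:2303.07908.

\bibitem{CCV} A.~Cohen, H.~Cohn, and M.~Viazovska, \emph{The stealthiest
particle configurations in 8 and 24 dimensions}, arXiv:2609.03121.

\bibitem{CE} H.~Cohn and N.~Elkies, \emph{New upper bounds on sphere packings
I}, Ann. of Math. (2) \textbf{157} (2003), 689--714.

\bibitem{CK} H.~Cohn and A.~Kumar, \emph{Universally optimal distribution of
points on spheres}, J. Amer. Math. Soc. \textbf{20} (2007), 99--148.

\bibitem{CKMRV17} H.~Cohn, A.~Kumar, S.~D.~Miller, D.~Radchenko, and
M.~Viazovska, \emph{The sphere packing problem in dimension 24}, Ann. of
Math. (2) \textbf{185} (2017), 1017--1033.

\bibitem{CKMRV22} H.~Cohn, A.~Kumar, S.~D.~Miller, D.~Radchenko, and
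M.~Viazovska, \emph{Universal optimality of the $E_8$ and Leech lattices and
interpolation formulas}, Ann. of Math. (2) \textbf{196} (2022), 983--1082.

\bibitem{SPLAG} J.~H.~Conway and N.~J.~A.~Sloane, \emph{Sphere packings,
lattices and groups}, 3rd ed., Springer, 1999.

\bibitem{FP} M.~Faulhuber and P.~Petersen, \emph{Uniqueness of the hexagonal
lattice's universal optimality}, arXiv:2611.06278.

\bibitem{GKR} T.~Gneiting, K.~Konis, and D.~Richards, \emph{Experimental
approaches to Kuttner's problem}, Experiment. Math. \textbf{10} (2001),
117--124.

\bibitem{LL} E.~H.~Lieb and J.~L.~Lebowitz, \emph{The constitution of matter:
existence of thermodynamics for systems composed of electrons and nuclei},
Advances in Math. \textbf{9} (1972), 316--398.

\bibitem{NIST} \emph{NIST Digital Library of Mathematical Functions},
\texttt{dlmf.nist.gov}.

\bibitem{OAI} OpenAI, \emph{Universal optimality of the triangular lattice},
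preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{Abr} \emph{Rigidity of the Abrikosov lattice}, preprint,
arXiv:2612.10083.

\bibitem{SW} E.~M.~Stein and G.~Weiss, \emph{Introduction to Fourier analysis
on Euclidean spaces}, Princeton University Press, 1971.

\bibitem{Su} A.~S\"ut\H{o}, \emph{Ground state at high density},
arXiv:1004.5260.

\bibitem{T} F.~Theil, \emph{A proof of crystallization in two dimensions},
Comm. Math. Phys. \textbf{262} (2006), 209--236.

\bibitem{TS} S.~Torquato and F.~H.~Stillinger, \emph{New duality relations
for classical ground states}, arXiv:0710.5315.

\bibitem{Ven} W.~J.~Ventevogel, \emph{On the configuration of a
one-dimensional system of interacting particles with minimum potential energy
per particle}, Physica A \textbf{92} (1978), 343--361.

\bibitem{V} M.~S.~Viazovska, \emph{The sphere packing problem in dimension
8}, Ann. of Math. (2) \textbf{185} (2017), 991--1015.

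\bibitem{Wat} G.~N.~Watson, \emph{A treatise on the theory of Bessel
functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Wil} R.~E.~Williamson, \emph{Multiply monotone functions and their
Laplace transforms}, Duke Math. J. \textbf{23} (1956), 189--207.

\end{thebibliography}

\end{document}
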